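\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pro}[tm]{Proposition}
\newtheorem{coro}[tm]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rema}[tm]{Remark}
\newtheorem{ex}[tm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sq}{\square}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\lat}[1]{\lfloor #1\rfloor}

\begin{document}

\title{A maximal rank theorem for toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

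\begin{abstract}
Let $Y$ be the solution set of $n$ general Laurent polynomials in $n$ variables whose Newton polytopes contain a cube of side $2$. We determine the multigraded Hilbert function of $Y$ up to a factor, and its multigraded regularity up to a dilation, depending only on $n$. The answer is the least of $2^n$ mixed volumes. Our main result is exact. If the intermediate mixed volumes are large, and the polytopes satisfy some size conditions, then $Y$ imposes as many conditions as a general set of points of the same cardinality. The results hold in every characteristic and need no saturation hypothesis. We apply them to projections of complete intersections and to toric complete intersection codes.
\end{abstract}

\keywords{multigraded Hilbert function, mixed volume, maximal rank, evaluation codes}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field and $\T^n=(\K^*)^n$. For a bounded set $B\subset\R^n$, let $\cL(B)$ be the span of the monomials $x^m$ with $m\in B\cap\Z^n$, and put $\ell(B)=\dim\cL(B)$. Fix lattice polytopes $P_1,\dots,P_n$ and general polynomials $f_i\in\cL(P_i)$. By Bernstein's theorem \cite{Be}, the scheme $Y\subset\T^n$ defined by the $f_i$ has length
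\[
N=\MV(P_1,\dots,P_n),
\]
the normalized mixed volume. We study the rank $H(Q)$ of the restriction of $\cL(Q)$ to $Y$. If $Q$ is the polytope of a divisor class on a toric compactification of $\T^n$, then $H(Q)$ is the value of the multigraded Hilbert function of $Y$ at that class.

For $I\subseteq[n]=\{1,\dots,n\}$, let $H_I(Q)$ be the corresponding rank for the variety defined by the $f_i$ with $i\in I$. The degree of this variety with respect to $Q$ is
\[
\mu_I(Q)=\MV\big((P_i)_{i\in I},\,Q,\dots,Q\big).
\]
Thus $\mu_\emptyset(Q)=n!\operatorname{vol}(Q)$ and $\mu_{[n]}(Q)=N$. We call the other $\mu_I(Q)$ \emph{intermediate}. Put $\mu(Q)=\min_I\mu_I(Q)$. We write $\sq_r=[-1,1]^r$ and $\sq=\sq_n$, and identify $\R^r$ with $\R^r\times\{0\}\subseteq\R^n$.

\begin{thA}
There is an integer $C$, depending only on $n$, such that the following hold for all lattice polytopes $P_1,\dots,P_n,Q$ containing $\sq$.
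\begin{enumerate}
\item[(i)] $C^{-1}\mu(Q)\le H(Q)\le(n+1)\mu(Q)$.
\item[(ii)] If $\mu_J(Q)\ge C\mu_I(Q)$ for all $J\ne I$, then $H(Q)=H_I(Q)$.
\item[(iii)] If $\mu(Q)=N$, then $H(CQ)=N$. If $H(Q)=N$, then $\mu((n+1)Q)=N$.
\end{enumerate}
\end{thA}

We say that $Y$ has \emph{maximal rank} at $Q$ if $H(Q)=\min\{\ell(Q),N\}$, the value for $N$ general points. By (i), maximal rank fails if an intermediate mixed volume is less than $\min\{\ell(Q),N\}/(n+1)$. Our main result is a converse.

\begin{thB}
For all $n\ge2$ and $A\ge1$ there is an integer $\kappa$ with the following property. Let $P_1,\dots,P_n$ be lattice polytopes containing $\sq$, such that $P_n\supseteq\kappa\sq$ and each $P_i$ has a translate inside $AP_n$. Let $Q=Q_1\times Q_2\subset\R^r\times\R^{n-r}$ be a lattice polytope, where
\[
2\le r\le n,\qquad Q_1\supseteq\kappa\sq_r,\qquad 0\in Q_2\subseteq A\sq_{n-r}.
\]
Suppose that
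\begin{equation}\label{e:hyp}
\mu_I(Q+\sq)\ge\kappa\min\{\ell(Q),N\}\qquad\text{for all }\emptyset\ne I\subsetneq[n].
\end{equation}
Then $H(Q)=\min\{\ell(Q),N\}$.
\end{thB}

In both theorems each polytope may be moved by a lattice vector. The case $r=n$ of Theorem B allows any $Q$ containing a large cube. The case $r<n$ covers degrees near the boundary of the effective cone, such as those that occur in elimination. For example, for $2\le r<n$ and $d$ large in terms of $n$, a general projection to $\Pp^r$ of the intersection of $n$ general hypersurfaces of degree $d$ in $\Pp^n$ has the Hilbert function of $d^n$ general points (Corollary~\ref{C:proj}). This is so although these intersections depend on only about $d^n/(n-1)!$ parameters.

The problem comes from coding theory. Soprunov \cite{So} introduced toric complete intersection codes and asked for their dimension, which is a value of the Hilbert function. The projective case had been treated in \cite{DRT}; see \cite{CSS} for recent work on its minimum distance. \c{S}ahin and Soprunov \cite{SS} obtained a formula and a regularity bound when the saturated ideal of $Y$ in the Cox ring is generated by a regular sequence. That hypothesis is restrictive. For instance, $a+b$ forms of ample degrees on $\Pp^a\times\Pp^b$ are never a regular sequence if $a+b>2$. Without it, the Koszul complex computes $H$ in degrees where suitable cohomology groups vanish. See \cite{PS,BT} for sparse systems and \cite{CN} for $\Pp^a\times\Pp^b$. In other degrees the answer depends on ranks of multiplication maps on higher cohomology, which vary with the coefficients. Our theorems make no vanishing assumption.

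Estimates of Hilbert functions in projective space by the degrees of auxiliary varieties, in the spirit of Theorem A, are due to Chardin and Philippon \cite{CP} and Walsh \cite{Wa}. Our proof differentiates a relation with respect to generic parameters, an idea used in \cite{HL,EKL}. The proof of Theorem B ends with a version of the differential Horace method of Alexander and Hirschowitz \cite{AH}. The new difficulty there is that the points of $Y$ cannot be moved independently.

We do not obtain an exact formula in all degrees, and we have not optimized the constants. A formula for all polytopes would give the Hilbert series of generic forms, which is the subject of Fr\"oberg's conjecture (Remark~\ref{R:fro}).

Section~\ref{S:prel} contains standard facts. Theorem A is proved in Section~\ref{S:mv} and Theorem B in Section~\ref{S:max}. Section~\ref{S:codes} treats codes.

\section{Preliminaries}\label{S:prel}

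We refer to \cite{CLS} for toric varieties. Put $P_I=\sum_{i\in I}P_i$. If $Z$ is a finite scheme and $W$ is a finite-dimensional space of functions, we write $H_Z(W)$ for the rank of the restriction of $W$ to $Z$, and $H_Z(B)=H_Z(\cL(B))$. We say that $Z$ is \emph{independent for} $W$, or for $B$, if this rank is the length of $Z$. The numbers $H(B)$ and $H_I(B)$ may be computed with indeterminate coefficients, so they depend on $\K$ only through its characteristic.

\begin{lm}[Semicontinuity]\label{L:semi}
Let $L_1,\dots,L_d$ and $W$ be finite-dimensional spaces of regular functions on a smooth variety of dimension $d$, the $L_i$ being without base points. If $Z$ is a set of simple solutions of some system in $L_1\times\dots\times L_d$, then the solution set $Y$ of a general system satisfies $H_Y(W)\ge H_Z(W)$.
\end{lm}

\begin{proof}
Let $h=H_Z(W)$. The scheme of systems with $h$ marked simple solutions is \'etale over the space of systems. The locus where the marked points are independent for $W$ is open and non-empty, so its image is open and non-empty.
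\end{proof}

\begin{lm}\label{L:koszul}
If $N>0$, then $H(P_1+\dots+P_n)=N$.
\end{lm}

\begin{proof}
This is well known, cf.\ \cite{PS}. On the toric variety of $P_{[n]}$, the $f_i$ are general sections of globally generated line bundles. Their zero scheme is finite and lies in the torus, so the Koszul complex resolves $\mathcal O_Y$. After twisting by $P_{[n]}$, its terms are sums of the line bundles of the polytopes $P_I$. These have no higher cohomology \cite[Theorem 9.2.3]{CLS}.
\end{proof}

\begin{lm}\label{L:cover}
Let $B\subset\R^r$ be a convex body containing $\sq_r$ and let $t\ge1$. Then $H_Z(tB)\le c(r,t)H_Z(B)$ for every finite $Z\subset\T^n$.
\end{lm}

\begin{proof}
The body $tB$ is covered by a number of translates of $\frac12B$ bounded in terms of $r$ and $t$, see \cite{RZ}. Each of them lies in a lattice translate of $B$, since $\frac12B+\frac12\sq_r\subseteq B$. Lattice translations do not change $H_Z$.
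\end{proof}

Now let $\Gamma\subset\T^n$ be a smooth irreducible closed curve. The \emph{moving zeros} of a member of a linear system on $\Gamma$ are its zeros in $\Gamma$ other than the base points. For a general member they avoid any given finite set.

\begin{lm}[Uniform position]\label{L:unif}
Suppose that the projection of $\Gamma$ to the first $r$ coordinates is birational onto its image. Let $L$ be a finite-dimensional space of Laurent polynomials containing $h\cL(3\sq_r)$, where $h|_\Gamma\neq0$. Fix finite-dimensional spaces $W,W'$ of Laurent polynomials, neither vanishing on $\Gamma$. Then the moving zeros of a general member of $L$ are simple, and their set $Y$ has these properties:
\begin{enumerate}
\item[(a)] any $H_Y(W)$ points of $Y$ are independent for $W$;
\item[(b)] $H_Y(WW')\ge\min\{|Y|,\,H_Y(W)+H_Y(W')-1\}$.
\end{enumerate}
\end{lm}

\begin{proof}
We argue as in \cite{Ra}. On a dense open set $U\subseteq\Gamma$, the space $L$ separates tangent vectors, and any $j\le6$ distinct points are independent for $L$. The first fact gives simplicity. By the second, the members of $L$ with $j$ distinct marked zeros in $U$ form a vector bundle over an irreducible variety. Hence the monodromy group is $\min\{6,|Y|\}$-transitive on $Y$. By the classification of finite simple groups, a $6$-transitive group contains the alternating group \cite{Ca}. So the monodromy is transitive on subsets of each size, which proves (a).

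Part (b) is Castelnuovo's argument. Take a set of at most $H_Y(W)+H_Y(W')-1$ points of $Y$ and a point $y$ in it. Split the other points into two sets, of sizes less than $H_Y(W)$ and $H_Y(W')$. By (a), there are elements of $W$ and $W'$ that vanish on the respective sets and not at $y$. Their product separates $y$ from the rest.
\end{proof}

Write $\cL_Z(B)$ for the space of elements of $\cL(B)$ vanishing on $Z$.

\begin{lm}\label{L:base}
Let $P\supseteq4\sq$ be a lattice polytope such that a general member of $\cL(P)$ has $d$ zeros on $\Gamma$. Let $Z\subset\Gamma$ be a finite set independent for $\frac14P$. Then $\cL_Z(P)\supseteq h\cL(\frac12P)$ for some $h$ with $h|_\Gamma\ne0$. A general member of $\cL_Z(P)$ has $d$ simple zeros on $\Gamma$, namely the points of $Z$ and $d-|Z|$ moving zeros.
\end{lm}

\begin{proof}
We may assume $Z\ne\emptyset$. For $z\in Z$ choose $s_z\in\cL(\frac14P)$ with value $1$ at $z$ and $0$ on $Z\setminus\{z\}$. The polynomials $(x_i-z_i)s_z$ and $1-\sum_zs_z$ lie in $\cL_Z(\frac12P)$ and define the reduced scheme $Z$. Take for $h$ one of them that does not vanish on $\Gamma$. It follows that a general member has only simple zeros on $\Gamma$.

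At a point at infinity of the smooth completion of $\Gamma$, the order of $x^m$ is a non-zero linear function of $m$. Its minimum on $P$ is attained at a vertex $m$, and not on $\frac14P$. So it is also the order of $x^m-\sum_zz^ms_z\in\cL_Z(P)$. Thus general members of $\cL_Z(P)$ and $\cL(P)$ have the same orders at infinity, and hence the same number of zeros on $\Gamma$.
\end{proof}

\section{Hilbert function and mixed volumes}\label{S:mv}

We prove Theorem A in a slightly more general form, needed later. In this section $P_1,\dots,P_{n-1}$ and $Q$ contain $\sq$, while
\[
\sq_r\subseteq P_n\subset\R^r\qquad\text{for some }1\le r\le n.
\]
Write $f_i=\sum_mc_{i,m}x^m$ with indeterminate coefficients, and put
\[
k=\K(c_{i,m}),\qquad\Lambda=k[x_1^{\pm1},\dots,x_n^{\pm1}],\qquad\fm=(f_1,\dots,f_n).
\]
The system $x_1=\dots=x_n=1$, suitably ordered, is a specialization with a simple solution. Each ideal $\fp_I=(f_i:i\in I)$ is prime, as one sees by solving for the constant terms $c_{i,0}$. It follows that $F=\Lambda/\fm$ is a separable field extension of $k$ of degree $N$, and that each $\Lambda/\fp_I$ is geometrically reduced. In this section $\cL(B)$ has coefficients in $k$, and $V(B)$ is its image in $F$. Thus $H(B)=\dim_kV(B)$.

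\subsection{Differentiating relations}
The next lemma says that a polynomial can vanish on $Y$ for a new reason only if its degree has room for one more of the polytopes $P_j$.

\begin{lm}\label{L:cond}
Let $B$ be a convex body containing $\sq$, and suppose that $H(B)<H_I(B)$. Then there are $j\notin I$ and $a\in F^*$ such that
\[
a\,V(P_j)\subseteq V(B+P_I).
\]
\end{lm}

\begin{proof}
By assumption there is $g\in\cL(B)$ lying in $\fm\setminus\fp_I$. In characteristic $0$ put $\fa=\fp_I$. In characteristic $p$ put $\fa_q=\fp_I+(f_j^q:j\notin I)$ for $q=1,p,p^2,\dots$, and $\fa=\fa_p$.

\emph{Step 1: some element of $\cL(B+P_I)$ lies in $\fm\setminus\fa$.} This is clear in characteristic $0$. In characteristic $p$ we use a computation from Fedder's criterion \cite{Fe}. We have $\fa_1=\fm$, and $\bigcap_q\fa_q=\fp_I$ by Krull's intersection theorem. So $g\in\fa_q\setminus\fa_{pq}$ for some $q$. Extend scalars to $\bar k$. The Laurent polynomial ring is then free over its subring of $q$-th powers, and we can write uniquely
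\[
G:=g\prod_{i\in I}f_i^{q-1}=\sum_{b\in\{0,\dots,q-1\}^n}x^bg_b^{\,q}.
\]
By freeness, $G$ lies in the $q$-th Frobenius power of an ideal if and only if all $g_b$ lie in that ideal. Since $G\in(f_1^q,\dots,f_n^q)$, all $g_b$ lie in $\fm$. If they all lay in $\fa_p$, then $G$ would lie in
\[
(f_i^q:i\in I)+(f_j^{pq}:j\notin I).
\]
As the $f_i$ form a regular sequence at each point of $Y$, this would give $g\in\fa_{pq}$. Hence some $g_b$ lies in $\fm\setminus\fa$. Its support is contained in
\[
\tfrac1q\big(B-b+(q-1)P_I\big)\subseteq B+P_I,
\]
because $-b\in(q-1)B$ and $0\in P_I$. All spaces involved are defined over $k$, so the claim holds over $k$.

\emph{Step 2: some element of $\cL(B+P_I)$ lies in $\fm\setminus(\fp_I+\fm^2)$.} For $j\notin I$, the derivation $\partial_j=\partial/\partial c_{j,0}$ of $\Lambda$ satisfies $\partial_jf_i=\delta_{ij}$. It preserves $\cL(B+P_I)$ and $\fa$. The $\fm$-adic associated graded ring of $\Lambda/\fa$ is the polynomial ring over $F$ in the classes $u_j$ of the $f_j$, $j\notin I$, taken modulo all $u_j^p$ in characteristic $p$. On it $\partial_j$ induces $\partial/\partial u_j$. A non-zero form of positive degree in this ring has a non-zero partial derivative. So, starting from Step 1, we can lower the $\fm$-adic order in $\Lambda/\fa$ one unit at a time until it equals $1$.

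\emph{Step 3.} Write the element from Step 2 as $g'=\sum_ia_if_i$. Then $a_j\notin\fm$ for some $j\notin I$. For each lattice point $m\in P_j$, the polynomial $\partial g'/\partial c_{j,m}$ lies in $\cL(B+P_I)$ and is congruent to $a_jx^m$ modulo $\fm$. Take for $a$ the class of $a_j$.
\end{proof}

\begin{pro}\label{P:struct}
Let $C_0=n(6n+1)^{n+1}$. There is $I\subseteq[n]$ such that
\[
H(Q)=H_I(Q)\qquad\text{and}\qquad H(C_0Q)\ge\mu_I(Q).
\]
\end{pro}

\begin{proof}
Call a pair $(I,t)$, with $t\ge n$, \emph{admissible} if for every $i\in I$ there is $a_i\in F^*$ with $a_iV(P_i)\subseteq V(tQ)$. We claim that then
\begin{equation}\label{e:absorb}
\Big(\prod_{i\in I}a_i^4\Big)V(tQ+2P_I)\subseteq V\big((6n+1)tQ\big).
\end{equation}
Let $m=b+2\sum_{i\in I}p_i$ be a lattice point, with $b\in tQ$ and $p_i\in P_i$. Round $p_i/2$ to a nearest lattice point $m_i$. Then $m_i\in P_i$, by convexity and our assumption on cubes, and $p_i-2m_i\in\sq$. So $m-4\sum m_i$ is a lattice point of $(t+2n)Q$. Since $a_i^4x^{4m_i}\in V(4tQ)$, the claim follows.

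Start with the admissible pair $(\emptyset,n)$. Given an admissible pair $(I,t)$, put $B=tQ+P_I$. If $H(B)<H_I(B)$, then Lemma~\ref{L:cond} and \eqref{e:absorb} show that $(I\cup\{j\},(6n+1)t)$ is admissible for some $j\notin I$. After at most $n$ such steps we reach a pair with $H(B)=H_I(B)$. This equality means that $\cL(B)\cap\fm=\cL(B)\cap\fp_I$. Since $Q\subseteq B$, we get $H(Q)=H_I(Q)$.

Adjoin $n-|I|$ general members of $\cL(Q)$ to the $f_i$ with $i\in I$. Lemma~\ref{L:koszul} for this system gives $H_I(B)\ge\mu_I(Q)$, because $B\supseteq P_I+(n-|I|)Q$. Finally, \eqref{e:absorb} gives $H(C_0Q)\ge H(B)=H_I(B)$.
\end{proof}

\subsection{Proof of Theorem A}
The monomials of $Q$ embed the torus in a projective space. The closure of the variety of $\fp_I$ has dimension $n-|I|$ and degree $\mu_I(Q)$. An irreducible component of degree $e$ spans a linear space of projective dimension less than $e+n-|I|$. Summing over the components, we obtain
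\begin{equation}\label{e:upper}
H(Q)\le H_I(Q)\le(n+1)\mu_I(Q)\qquad\text{for all }I.
\end{equation}
This is the upper bound in (i). The lower bound follows from Proposition~\ref{P:struct} and Lemma~\ref{L:cover}.

For (ii), let $J$ be the set given by Proposition~\ref{P:struct}. By \eqref{e:upper},
\[
\mu_J(Q)\le H(C_0Q)\le(n+1)C_0^n\mu_I(Q).
\]
So $J=I$ if $C>(n+1)C_0^n$.

For (iii), suppose that $\mu(Q)=N$ and apply Proposition~\ref{P:struct} to $2Q$. We get $N\ge H(2C_0Q)\ge2^{n-|I|}N$ for some $I$, so $H(2C_0Q)=N$. The second assertion follows from \eqref{e:upper} and the homogeneity of $\mu_I$. \qed

\begin{ex}
The cube cannot be replaced by the standard simplex $\Delta_n$. Let $n\geq2$, and let every $P_i$ be the convex hull of $\Delta_n$ and $(w,\dots,w)$. Eliminating the last monomial gives $n-1$ linear equations, so $Y$ lies on a line and $H(t\sq)=O(t)$ uniformly in $w$. For $w$ large in terms of $t$, however, $\mu(t\sq)=n!(2t)^n$.
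\end{ex}

\section{Maximal rank}\label{S:max}

We now prove Theorem B and keep its notation. We write $a\lesssim b$ if $a\le cb$ for a constant $c$ depending only on $n$ and $A$. We will choose constants $C_1,C_2,\theta_0,\delta,\tau,s$ in this order, each depending on $n$, $A$ and the earlier ones. The number $\kappa$ is chosen last, and every assertion below is made for $\kappa$ sufficiently large. Note that $N\ge\kappa$.

Put $Q^+=Q+\sq$ and $Q(\lambda)=\lambda Q_1\times Q_2$. Comparing lattice points with unit cubes gives
\begin{equation}\label{e:count}
\ell(Q)\le\mu_\emptyset(Q^+)\lesssim\ell(Q),\qquad
\ell(Q(\lambda))=\big(\lambda^r+O(1/\kappa)\big)\ell(Q)
\end{equation}
for $\frac12\le\lambda\le2$. Let $\lat B$ be the convex hull of the lattice points of $B$. If $P\subset\R^j$ is convex and contains $\kappa\sq_j$, then
\begin{equation}\label{e:round}
(\lambda-1/\kappa)P\subseteq\lat{\lambda P}\subseteq\lambda P\qquad(\lambda\ge1/\kappa),
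\end{equation}
since $(\lambda-1/\kappa)P+\sq_j\subseteq\lambda P$.

Enlarging $\K$, fix $f_1,\dots,f_{n-1}$ with coefficients algebraically independent over the prime field. By Bertini's theorem they define a smooth irreducible curve $\Gamma\subset\T^n$. Its projection to the first $r$ coordinates is birational onto its image. Indeed, pairs of distinct points with the same projection form a family of dimension at most $2n-r\le2n-2$, and each pair imposes $2n-2$ independent conditions on $f_1,\dots,f_{n-1}$. So $\Gamma$ contains finitely many such pairs. The projection is also separable, because these polynomials can be chosen to give any tangent direction at a given point. Thus Lemma~\ref{L:unif} applies to $\Gamma$.

\subsection{Divisors of small degree}

\begin{lm}\label{L:block}
There is $C_1=C_1(n,A)\geq1$ with the following property. Let $0<\theta,\rho\le1$ satisfy $\rho^n\ell(Q)\ge\theta N$, and let $\kappa$ be large in terms of $\theta$ and $\rho$. Let $L$ be a space with
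\[
h\cL(\tfrac13\theta P_n)\subseteq L\subseteq\cL(\theta P_n),\qquad h|_\Gamma\ne0.
\]
Then the set $D$ of moving zeros of a general member of $L$ is independent for $C_1\rho Q_1$.
\end{lm}

\begin{proof}
We have $|D|\le\theta N$. Put $R=\lat{\rho Q_1}$. Since $Q^+\subseteq2Q_1\times(A+1)\sq_{n-r}$, formula \eqref{e:round} gives
\[
R+\sq\supseteq\frac{\rho}{4A+4}\,Q^+ .
\]
Let $H'$ and $\mu'_I$ refer to the polytopes $P_1,\dots,P_{n-1},\lat{\frac13\theta P_n}$. The last of these contains $\frac14\theta P_n$. We have
\[
\mu'_\emptyset(R+\sq)\gtrsim\rho^n\ell(Q)\ge\theta N,\qquad\mu'_{[n]}(R+\sq)\gtrsim\theta N.
\]
By \eqref{e:hyp}, each intermediate $\mu'_I(R+\sq)$ is $\gtrsim\rho^n\theta^2\kappa N\ge\theta N$. So Theorem A gives $H'(R+\sq)\gtrsim\theta N$.

The lattice points of $R+\sq$ lie in $3^{n-r}$ lattice translates of $2R$. Lemmas~\ref{L:semi} and~\ref{L:cover} therefore give $H_D(R)\ge H'(R)\gtrsim\theta N$. In particular $H_D(R)\ge2$. By Lemma~\ref{L:unif}(b),
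\[
H_D(jR)\ge\min\{|D|,\,j(H_D(R)-1)+1\},
\]
and this equals $|D|$ for some $j\lesssim1$.
\end{proof}

Choose a large constant $C_2\ge C_1^n$. If $\ell(Q)\ge C_2N$, then Lemma~\ref{L:block} with $\theta=1$ and $\rho=1/C_1$ gives $H(Q)=N$. If $\ell(Q)\le N/C_2$, then $\mu_I(Q^+)\ge C_2\ell(Q)$ for all $I\ne\emptyset$. By \eqref{e:count} and Theorem A(ii), no non-zero element of $\cL(Q^+)$ vanishes on $Y$, so $H(Q)=\ell(Q)$. From now on we may assume
\begin{equation}\label{e:middle}
N/C_2\le\ell(Q)\le C_2N.
\end{equation}
Theorem A(ii), applied with $I=\emptyset$ to $P_1,\dots,P_{n-1},\kappa P_n$ and $Q^+$, now shows that
\begin{equation}\label{e:inj}
\text{no non-zero element of $\cL(Q)$ vanishes on $\Gamma$.}
\end{equation}

\subsection{A dichotomy}
Put $\theta_0=(4C_1)^{-n}/C_2$. The next proposition gives maximal rank up to a small change of degree, even for divisors through prescribed points.

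\begin{pro}\label{P:dich}
Let $0<\tau<1$ and let $\kappa$ be large in terms of $\tau$. Let $Z\subset\Gamma$ be a finite set, possibly empty, that is independent for $\frac15\theta_0P_n$. Let $W\subseteq\cL(Q)$ be a subspace containing $g_0\cL(\frac14Q_1)$ for some $g_0\ne0$. Let $Y'$ be the set of moving zeros of a general member of $\cL_Z(P_n)$. Then either no non-zero element of $W$ vanishes on $Y'$, or $Y'$ is independent for $W\cL(\tau Q_1)$.
\end{pro}

\begin{proof}
By Lemma~\ref{L:base}, $|Y'|=N-|Z|$. Choose an integer $s$ such that
\[
\theta:=\frac{1-\theta_0}{s}\le\frac1{C_2}\Big(\frac{\tau}{2C_1}\Big)^n,
\]
and put $B=\frac12\tau Q_1$. We specialize to a product $h_0h_1\cdots h_s\in\cL_Z(P_n)$, where
\[
h_0\in\cL_Z(\theta_0P_n),\qquad h_1,\dots,h_s\in\cL(\theta P_n)
\]
are chosen generally, one after another. Let $Y_j$ be the set of moving zeros of $h_j$. These sets are disjoint from each other and from $Z$. By Lemma~\ref{L:base} and \eqref{e:round}, their union $Y^*$ consists of simple zeros of the product, and
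\begin{equation}\label{e:loss}
|Y_1|\ge(\theta-1/\kappa)N,\qquad|Y^*|\ge|Y'|-(s+1)N/\kappa.
\end{equation}
By Lemmas~\ref{L:base} and~\ref{L:block}, the set $Y_0$ is independent for $\frac14Q_1$, and $Y_1,\dots,Y_s$ are each independent for $B$. By \eqref{e:inj} we may assume that $g_0$ has no zero on $Y_0$. Then $Y_0$ is independent for $W$.

Before choosing $h_j$, for $j\ge1$, look for a non-zero $g_j\in W$ that vanishes on $Y_0\cup\dots\cup Y_{j-1}$. If at some stage there is none, then $H_{Y^*}(W)=\dim W$, and the first alternative follows from Lemma~\ref{L:semi}.

Otherwise, by \eqref{e:inj}, we may choose each $h_j$ so that $g_j$ has no zero on $Y_j$. The space $g_j\cL(B)$ then vanishes on the earlier sets and restricts onto all functions on $Y_j$. Hence $Y^*$ is independent for $W\cL(B)$. By Lemma~\ref{L:semi},
\[
H_{Y'}(W\cL(B))\ge|Y^*|,\qquad H_{Y'}(B)\ge|Y_1|.
\]
For large $\kappa$, \eqref{e:loss} gives $|Y^*|+|Y_1|-1\ge|Y'|$. By Lemma~\ref{L:unif}(b), $Y'$ is independent for $W\cL(B)\cL(B)\subseteq W\cL(\tau Q_1)$.
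\end{proof}

\subsection{Proof of Theorem B}
We will construct a complete intersection whose failure to be independent for $Q$ is confined to a subset $Z$. This subset will be small enough for its points to move freely.

\emph{Step 1: an auxiliary divisor.} Let $0<\delta<\frac14$ be small, and put $R=\lat{\delta Q_1}$. Let $e\in\cL(R)$ be general and let $E\subset\Gamma$ be its zero set. Lemma~\ref{L:unif} applies to $E$. Put $\gamma=H_E(Q)$. The space $e\cL(Q(1-\delta))\subseteq\cL(Q)$ vanishes on $E$, so \eqref{e:count} gives
\begin{equation}\label{e:E1}
\gamma\le\ell(Q)-\ell(Q(1-\delta))\lesssim\delta N.
\end{equation}
If $e'\in\cL(R)$ vanishes on $E$, then $e'/e$ has no pole on the smooth completion of $\Gamma$, so it is constant. Using \eqref{e:inj} we get
\begin{equation}\label{e:E2}
H_E(Q(1-\delta))\ge H_E(R)=\ell(R)-1\gtrsim\delta^nN.
\end{equation}
We also claim that
\begin{equation}\label{e:E3}
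H_E(\tfrac15\theta_0P_n)\gtrsim N,
\end{equation}
with a constant independent of $\delta$. To see this, note that $Q^+\subseteq Q_1+(A+1)\sq$ and $\MV(P_1,\dots,P_{n-1},\sq)\le N$. So \eqref{e:hyp} for $I=[n-1]$ gives $\MV(P_1,\dots,P_{n-1},Q_1)\gtrsim\kappa N$, and hence
\[
\MV(P_1,\dots,P_{n-1},R)\ge N.
\]
The polytope $S=\lat{\frac15\theta_0P_n}$ contains a translate of $\frac{\theta_0}{6A}P_i$ for every $i$. By monotonicity, replacing some of the polytopes $P_1,\dots,P_{n-1},R$ by $S$ always gives a mixed volume $\gtrsim N$. Now \eqref{e:E3} follows from Theorem A, in the form proved in Section~\ref{S:mv}, applied to $P_1,\dots,P_{n-1},R$ and $S$.

\emph{Step 2: choice of $Z$.} Fix $\delta$ so small that \eqref{e:E1} and \eqref{e:E3} give
\[
H_E(\tfrac15\theta_0P_n)\ge2\gamma.
\]
Put $\omega=\ell(Q(1+\tau))-\ell(Q(1-\tau))$. Then $\omega\lesssim\tau N$ by \eqref{e:count}. Fix $0<\tau<\frac14$ so small that \eqref{e:E2} gives
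\begin{equation}\label{e:slack}
\gamma\ge H_E(Q(1-\delta))\ge2\omega+2.
\end{equation}

Apply Proposition~\ref{P:dich} with $Z=\emptyset$. If $\ell(Q(1+\tau))<N$, the second alternative is impossible for $W=\cL(Q)$, so $H(Q)=\ell(Q)$. If $\ell(Q(1-\tau))>N$, the first is impossible for $W=\cL(Q(1-\tau))$, so $H(Q)=N$. We may therefore assume that
\begin{equation}\label{e:window}
\ell(Q(1-\tau))\ge N-\omega,\qquad\ell(Q(1+\tau))\le N+\omega.
\end{equation}

Choose $Z\subseteq E$ with $|Z|=\gamma+\omega+1\le2\gamma$. By uniform position, $Z$ is independent for $\frac15\theta_0P_n$, any $\gamma$ points of $Z$ are independent for $Q$, and
\[
H_Z(Q)=\gamma,\qquad H_Z(Q(1-\delta))=H_E(Q(1-\delta)).
\]
Let $2Z$ be the double of $Z$ as a divisor on $\Gamma$. Since $e$ has simple zeros on $Z$, the subspace $e\cL(Q(1-\delta))$ vanishes on $Z$ and has rank $H_Z(Q(1-\delta))$ on $2Z$. So \eqref{e:slack} gives
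\begin{equation}\label{e:double}
H_{2Z}(Q)\ge\gamma+2\omega+2=|Z|+\omega+1.
\end{equation}

\emph{Step 3: a special complete intersection.} Let $f\in\cL_Z(P_n)$ be general. By Lemma~\ref{L:base}, it has $N$ simple zeros on $\Gamma$, forming a disjoint union $Z\cup Y'$. We apply Proposition~\ref{P:dich} to the spaces
\[
W_1=\cL_Z(Q(1-\tau)),\qquad W_2=\cL_{2Z}(Q),
\]
with $g_0=e$ and $g_0=e^2$ respectively. By \eqref{e:window} and \eqref{e:double},
\begin{gather*}
\dim W_1\ge N-\omega-\gamma>|Y'|,\\
\dim W_2\cL(\tau Q_1)\le\dim\cL_{2Z}(Q(1+\tau))\le N+\omega-H_{2Z}(Q)<|Y'|.
\end{gather*}
So the second alternative holds for $W_1$, and the first holds for $W_2$. We conclude:
\begin{enumerate}
\item[(a)] $Y'$ is independent for $\cL_Z(Q)$;
\item[(b)] no non-zero element of $\cL(Q)$ vanishes on both $2Z$ and $Y'$.
\end{enumerate}

\emph{Step 4: deformation.} Let $M_0\colon\cL(Q)\to\K^Z\oplus\K^{Y'}$ be the evaluation map and let $G$ be its kernel. By (a), the image of $M_0$ is $U\oplus\K^{Y'}$, where $U=\cL(Q)|_Z$ has dimension $\gamma$. So the cokernel is $\K^Z/U$. Put
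\[
w=\min\{\dim G,\,|Z|-\gamma\}=\min\{\ell(Q),N\}-\operatorname{rank}M_0.
\]
The function $f$ is a local parameter on $\Gamma$ at each $z\in Z$. By (b), the map
\[
G\longrightarrow\K^Z,\qquad g\longmapsto\big((dg/df)(z)\big)_{z\in Z},
\]
is injective. Hence there is $Z_1\subseteq Z$ of size $w$ such that the induced map $G\to\K^{Z_1}$ is onto. Regard $\K^{Z_1}$ as the space of functions on $Z$ supported on $Z_1$. Then $U\cap\K^{Z_1}=0$, because $|Z\setminus Z_1|\ge\gamma$ and any $\gamma$ points of $Z$ are independent for $Q$.

Since $Z$ is independent for $P_n$, there is $\varphi\in\cL(P_n)$ equal to $-1$ on $Z_1$ and to $0$ on $Z\setminus Z_1$. By Hensel's lemma, the $N$ zeros of $f$ lift to simple zeros of $f+\varepsilon\varphi$ over $\K[[\varepsilon]]$. Let $M_\varepsilon=M_0+\varepsilon M_1+\cdots$ be the evaluation map at these zeros. For $z\in Z$,
\[
(M_1g)(z)=-\varphi(z)\,(dg/df)(z).
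\]
So the map $G\to\K^Z/U$ induced by $M_1$ has rank $w$. Take bases in which $M_0$ is an identity block bordered by zeros. A suitable minor of $M_\varepsilon$ of size $\operatorname{rank}M_0+w$ then has a non-zero coefficient of $\varepsilon^w$. Thus $M_\varepsilon$ has rank $\min\{\ell(Q),N\}$ over $\K((\varepsilon))$. By Lemma~\ref{L:semi}, $H(Q)=\min\{\ell(Q),N\}$. \qed

\subsection{Products of projective spaces and projections}

\begin{coro}\label{C:proj}
For every $n$ there is $d_0$ such that the following hold.
\begin{enumerate}
\item[(i)] Let $a+b=n$ with $a\ge2$ and $b\ge1$, and let $d,e\ge d_0$. Let $Y\subset\Pp^a\times\Pp^b$ be the zero set of $n$ general forms of bidegree $(d,e)$. For all $u\ge0$ and $0\le v\le e/d_0$,
\[
H_Y(u,v)=\min\left\{\binom{u+a}{a}\binom{v+b}{b},\ \binom na d^ae^b\right\}.
\]
\item[(ii)] Let $2\le a<n$ and $d\ge d_0$. A general projection to $\Pp^a$ of the zero set of $n$ general forms of degree $d$ on $\Pp^n$ has Hilbert function $u\mapsto\min\{\binom{u+a}{a},d^n\}$.
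\end{enumerate}
\end{coro}

\begin{proof}
In (i), all $P_i$ equal $d\Delta_a\times e\Delta_b$, and $Q=u\Delta_a\times v\Delta_b$. Fix $v$. Injectivity of evaluation passes to smaller $u$, and surjectivity passes to larger $u$. So it suffices to treat the largest $u$ with $\ell(Q)\le N$, and its successor.

For these two values put $\xi=u/d$ and $\zeta=(v+1)/e\le2/d_0$. Up to factors depending only on $n$, we have $\xi^a\zeta^b\asymp1$. Thus $\xi$ is large when $d_0$ is. Comparing our polytopes with boxes, we find for $j=n-|I|$ that
\[
\mu_I(Q+\sq)/N\asymp
\begin{cases}
\xi^j,&j\le a,\\
\xi^a\zeta^{j-a}\asymp\zeta^{j-n},&j\ge a.
\end{cases}
\]
For $0<j<n$ this tends to infinity with $d_0$, which gives \eqref{e:hyp}. Let $\kappa_0$ be the constant of Theorem B for $A=1$. If $v\ge2n\kappa_0$, apply that theorem with $r=n$. Otherwise apply it with $r=a$ and $A=2n\kappa_0$.

Part (ii) is the same computation, with $P_i=d\Delta_n$, $Q=u\Delta_a$ and $\zeta=1/d$.
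\end{proof}

In particular, (i) determines the multigraded regularity of $Y$ exactly in the strip $v\le e/d_0$.

\begin{rema}\label{R:fro}
Let $g_1,\dots,g_n$ be general polynomials of degrees $d_1,\dots,d_n$ in $x_1,\dots,x_s$, where $s<n$. Consider the system
\[
g_1=\dots=g_s=0,\qquad x_i=g_i\quad(i>s).
\]
Let $Q$ be the convex hull of the simplices $\mathbf e_i+(t-d_i)\Delta_s$, for $i>s$ with $d_i\le t$. Then $H(t\Delta_s)-H(Q)$ is the Hilbert function, in degree $t$, of the quotient by $n$ generic forms in $s+1$ variables. Thus an exact formula for all polytopes would decide Fr\"oberg's conjecture \cite{Fr}.
\end{rema}

\section{Evaluation codes}\label{S:codes}

Let $Y\subseteq(\F_q^*)^n$ be the solution set of a system with supports in $P_1,\dots,P_n$, and suppose that it consists of $N$ simple solutions. Evaluating on $Y$ the elements of $\cL(Q)$ with coefficients in $\F_q$ gives a \emph{toric complete intersection code} \cite{So}. It has length $N$ and dimension $H_Y(Q)$, see \cite{SS}. By the Singleton bound, its minimum distance is at most $N-H_Y(Q)+1$. When equality holds the code is called MDS.

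\begin{tm}
Fix a prime $p$, and compute $H$ in characteristic $p$. Let $P_1,\dots,P_n$ be lattice polytopes containing $\sq$, with $P_n\supseteq3\sq$, and let $Q$ be a lattice polytope. The largest dimension of a toric complete intersection code with these polytopes in characteristic $p$ is $H(Q)$. For infinitely many powers $q$ of $p$, it is attained by an MDS code over $\F_q$.

If $Q\supseteq\sq$, this dimension lies between $C^{-1}\mu(Q)$ and $(n+1)\mu(Q)$. Under the hypotheses of Theorem B, it equals $\min\{\ell(Q),N\}$.
\end{tm}

\begin{proof}
By Lemma~\ref{L:semi}, every such code has dimension at most $H(Q)$. A general system over $\overline\F_p$ has $N$ simple solutions and attains $H(Q)$. By Lemma~\ref{L:unif}(a), any $H(Q)$ of its solutions are independent for $Q$, which is the MDS property. The coefficients and the solutions lie in some finite field, and so in all its extensions. The last two assertions are Theorems A and B.
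\end{proof}

\begin{ex}
In the setting of Corollary~\ref{C:proj}(i), put $N=\binom nad^ae^b$ and $k=\binom{u+a}a\binom{v+b}b$. The code of bidegree $(u,v)$ on a general complete intersection is the whole space if $k\ge N$. Otherwise it has parameters $[N,k,N-k+1]$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AH} J. Alexander and A. Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. 140 (2000).

\bibitem{BT} M. Bender and S. Telen, \emph{Toric eigenvalue methods for solving sparse polynomial systems}, Math. Comp. 91 (2022).

\bibitem{Be} D. N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975).

\bibitem{Ca} P. J. Cameron, \emph{Permutation Groups}, Cambridge University Press, 1999.

\bibitem{CSS} E. Camps Moreno, F. Salizzoni and R. San-Jos\'e, \emph{Generalized Hamming weights of codes arising from complete intersection}, arXiv:2608.19978.

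\bibitem{CN} M. Chardin and N. Nemati, \emph{Multigraded regularity of complete intersections}, preprint, 2020.

\bibitem{CP} M. Chardin and P. Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. 8 (1999).

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties}, American Mathematical Society, 2011.

\bibitem{DRT} I. Duursma, C. Renter\'ia and H. Tapia-Recillas, \emph{Reed--Muller codes on complete intersections}, Appl. Algebra Engrg. Comm. Comput. 11 (2001).

\bibitem{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem{Fe} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983).

\bibitem{Fr} R. Fr\"oberg, \emph{An inequality for Hilbert series of graded algebras}, Math. Scand. 56 (1985).

\bibitem{HL} M. Hochster and D. Laksov, \emph{The linear syzygies of generic forms}, Comm. Algebra 15 (1987).

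\bibitem{PS} P. Pedersen and B. Sturmfels, \emph{Mixed monomial bases}, in: Algorithms in Algebraic Geometry and Applications, Birkh\"auser, 1996.

\bibitem{Ra} J. Rathmann, \emph{The uniform position principle for curves in characteristic $p$}, Math. Ann. 276 (1987).

\bibitem{RZ} C. A. Rogers and C. Zong, \emph{Covering convex bodies by translates of convex bodies}, Mathematika 44 (1997).

\bibitem{SS} M. \c{S}ahin and I. Soprunov, \emph{Multigraded Hilbert function and toric complete intersection codes}, arXiv:1410.4164.

\bibitem{So} I. Soprunov, \emph{Toric complete intersection codes}, J. Symbolic Comput. 50 (2013); arXiv:1111.0356.

\bibitem{Wa} M. N. Walsh, \emph{The polynomial method over varieties}, Invent. Math. 222 (2020).

\end{thebibliography}

\end{document}
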